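# A short proof of pathwise differentiability for reflected diffusions in polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lipshutz–Ramanan theorem on differentiability of obliquely reflected diffusions with respect to their initial condition, coefficients and directions of reflection. One elementary lemma handles all faces and corners at once. We also show that the mode of convergence in the original statement needs a correction. The difference quotients always converge in probability. They converge almost surely for state-independent noise, and for elliptic diffusions with independent directions of reflection. For degenerate diffusions, almost sure convergence can fail.

## 1. Introduction

### Setting

Let $G=\{z\in\mathbb R^J:\xi_i(z)\ge0,\ 1\le i\le N\}$, where $\xi_i(z)=\langle z,n_i\rangle-c_i$ and $|n_i|=1$. Put
$$F_i=G\cap\{\xi_i=0\},\qquad I(z)=\{i:z\in F_i\},\qquad G_x=\{y:\langle y,n_i\rangle\ge0\text{ for }i\in I(x)\}.$$
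The coefficients $b(\alpha,z)$, $\sigma(\alpha,z)$ and the reflection matrix $R(\alpha)=(d_1,\dots,d_N)$ depend on a parameter $\alpha$ in an open subset of $\mathbb R^M$, and $\langle d_i,n_i\rangle=1$. We write $\|f\|_t=\sup_{s\le t}|f(s)|$, and osc and Var for oscillation and total variation.

Continuous paths $(h,g)$ solve the *extended Skorokhod problem* for $f$ if $h=f+g$ stays in $G$, $g(0)=0$, and for $s<t$,
$$g(t)-g(s)\in\operatorname{cone}\{d_i:h\text{ visits }F_i\text{ during }(s,t]\}.$$
We make the assumptions of [6], for every $\alpha$.

- **(A1)** There are a norm $|\cdot|_B$ and $\delta>0$ such that, if $|z|_B=1$ and $|\langle z,n_i\rangle|<\delta$, every normal to the unit ball at $z$ is orthogonal to $d_i$.
- **(A2)** There is a map $\pi:\mathbb R^J\to G$ fixing $G$, with $\pi(z)-z\in\operatorname{cone}\{d_i:i\in I(\pi(z))\}$.
- **(A3)** The first derivatives of $b,\sigma,R$ are bounded and $\gamma$-Hölder, for some $\gamma\in(0,1]$.
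- **(A4)** Either $R$ is constant, or **(Ind)** holds: $(d_i)_{i\in I(z)}$ is linearly independent for all $z$ and $\alpha$.

Besides textbook stochastic calculus, we use only the standard well-posedness theorem [3], [10, Lemma 2.6, Theorems 3.3 and 4.3]. It states that every continuous $f$ with $f(0)\in G$ has a unique solution $h=\Gamma f$, and that the equation
$$Z=\Gamma X,\qquad X_t=x+\int_0^tb(\alpha,Z_s)\,ds+\int_0^t\sigma(\alpha,Z_s)\,dW_s$$
has a unique strong solution $Z=Z^{\alpha,x}$. The filtration satisfies the usual conditions.

Under (Ind), the faces visited in a short time interval have independent directions. Hence $g=R\ell(f)$ for a unique continuous $\ell(f)$, starting at $0$, whose $i$th coordinate is nondecreasing and grows only when $h\in F_i$. Set $L=\ell(X)$. If (Ind) fails, set $L=0$.

For a set $I$ of faces let
$$H_I=\{n_i:i\in I\}^\perp,\qquad D_I=\operatorname{span}\{d_i:i\in I\}.$$
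Call $I$ *transversal* if $H_I+D_I=\mathbb R^J$. The sum is then direct (Lemma 1), and $P_I,Q_I$ denote the corresponding projections onto $H_I,D_I$.

Given $(h,g)$, write $I_t=I(h(t))$, and call $t$ an *$i$-time* if $I_t=\{i\}$. The hypotheses on the path are:

- **(J0)** Every $I_t$ is transversal.
- **(J1)** $g$ is nonconstant on every neighbourhood of every $i$-time.
- **(J2)** If $|I_t|\ge2$ and $i\in I_t$, then $i$-times accumulate at $t$ from the left (from the right if $t=0$).

In the language of [6], (J0) says that $h$ avoids $\mathcal W^\alpha$. Conditions (J1) and (J2) are parts 1, 3 and 4 of the boundary jitter property. We do not need part 2.

A càdlàg path $\phi=\psi+\eta$ solves the *derivative problem* along $h$ for $\psi$ if
$$\phi(t)\in H_{I_t},\qquad \eta(0)\in D_{I_0},\qquad \eta(t)-\eta(s)\in\sum_{u\in(s,t]}D_{I_u}\quad(s<t).$$
With derivatives evaluated at $(\alpha,Z_s)$, and $\sigma_k$ the columns of $\sigma$, put
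$$A_t=\int_0^t\partial_zb\,ds+\sum_k\int_0^t\partial_z\sigma_k\,dW^k,$$
$$\Theta_t^{\beta,y}=y+\int_0^t\partial_\alpha b[\beta]\,ds+\int_0^t\partial_\alpha\sigma[\beta]\,dW+R'(\alpha)[\beta]L_t .$$
A *derivative process* is an adapted càdlàg process $\mathcal J$ of linear maps $\mathbb R^M\times H_{I(x)}\to\mathbb R^J$ such that each $\mathcal J[\beta,y]$ solves the derivative problem along $Z$ for $\Theta^{\beta,y}+\int dA\,\mathcal J[\beta,y]$.

### Results

Almost sure limits as $\varepsilon\downarrow0$ are taken over rational $\varepsilon$. For a version of $Z$ that is continuous in its parameters, as used in [6], this is the same as the unrestricted limit.

**Theorem A.** *Assume (A1)–(A4). Fix $\alpha,x$, and suppose that $(Z,Z-X)$ a.s. satisfies (J0)–(J2). Then there is a pathwise unique derivative process $\mathcal J$. For $\beta\in\mathbb R^M$ and $y\in G_x$, put*
$$\Phi^\varepsilon=\varepsilon^{-1}\big(Z^{\alpha+\varepsilon\beta,\,x+\varepsilon y}-Z^{\alpha,x}\big).$$
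*There is an adapted process $\Phi$ with the following properties.*

1. *Every sequence $\varepsilon\downarrow0$ has a subsequence along which, a.s., $\Phi_t^\varepsilon\to\Phi_t$ for all $t\ge0$ simultaneously.*
2. *Almost surely, $\Phi$ has one-sided limits, is left- or right-continuous at each $t>0$, and is continuous at each $t>0$ with $|I(Z_t)|\ne1$.*
3. *Almost surely, $\Phi_{t+}=\mathcal J_t[\beta,P_{I(x)}y]$ for all $t\ge0$.*
4. *Almost surely, $\lim_{\varepsilon\downarrow0}\Phi_t^\varepsilon=\Phi_t$ for all $t\ge0$, provided that either*
   - *(a) $\sigma$ does not depend on $z$; or*
   - *(b) (Ind) holds, and $\sigma(\alpha,z)^Tn_i\ne0$ whenever $z\in F_i$.*

The main theorem of [6], Theorem 3.13, asserts conclusion 4 without (a) or (b). That assertion is false.

**Theorem B.** *There are smooth coefficients in a half-space with normal reflection that satisfy all hypotheses of [6, Theorem 3.13], but for which $\lim_{\varepsilon\downarrow0}\Phi^\varepsilon_1$ fails to exist with probability at least $1/2$.*

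The gap in [6] is in the proof of Proposition 6.5. It uses the $L^2$ convergence of Lemma 6.10 where Proposition 6.2 requires pathwise convergence. What that argument yields is conclusions 1–3, and we prove these in full generality.

Case (b) includes the setting of [6, Corollary 3.15], namely (Ind) and uniform ellipticity, so that corollary holds as stated. We do not settle almost sure convergence for state-dependent elliptic $\sigma$ when (Ind) fails.

### Previous work and what is new

Deuschel and Zambotti [2] treated normal reflection in an orthant. Andres [1] treated oblique reflection up to the first visit to a corner. Mandelbaum and Ramanan [8] differentiated Harrison–Reiman reflection maps.

The general result is due to Lipshutz and Ramanan [6]. It rests on their 63-page paper [5], which differentiates $\Gamma$ using contraction properties of oblique projections. Recent applications such as [7] still invoke these papers, and I know of no other proof in this generality.

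Sections 2–4 prove conclusions 1–3 and 4(a), including the differentiability of $\Gamma$, and use no result of [5] or [6]. The new argument has two steps.

- Whenever a single face pushes the path, the difference quotient meets the corresponding hyperplane, by the intermediate value theorem.
- Repeated meetings force the quotient towards the intersection of these hyperplanes. Otherwise a bounded input would produce an unbounded output, contradicting the Lipschitz estimate.

Both steps work at fixed $\varepsilon$. No products of projections, dual norms or induction over corners are needed. Sections 5 and 6 prove 4(b) and Theorem B, which have no counterpart in the earlier proof.

The derivative problem and the fixed-point equation in Section 4 come from [5, 6]. Lemma 1 is the argument of Dupuis and Ishii [3]. Lemma 2 follows Perron's classical principle that bounded response to bounded input implies decay.

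## 2. Two lemmas

Let $K_I(v)$ be the cone generated by the $d_i$ with $\langle v,n_i\rangle\le0$ and the $-d_i$ with $\langle v,n_i\rangle\ge0$, for $i\in I$. A pair $(\phi,\eta)$ of càdlàg paths on $[a,b]$ is *$I$-damped* if every $t$ has a neighbourhood in which
$$\eta(u)-\eta(s)\in K_I(\phi(t))\qquad\text{whenever }s\le t\le u.$$
Its *input* is $\psi=\phi-\eta$. All increments of $\eta$ lie in $D_I$.

The basic example is a positive multiple of the difference $(h'-h,\,g'-g)$ of two Skorokhod solutions that visit only faces in $I$. Indeed, near $t$ the path $g'$ uses only those $d_i$ with $h'(t)\in F_i$, and for these $\langle h'(t)-h(t),n_i\rangle\le0$. The symmetric statement holds for $g$.

**Lemma 1.** *Always $H_I\cap D_I=\{0\}$. There is a constant $\kappa$ such that every damped pair satisfies*
$$\sup|\phi|\le\kappa\,(|\phi(a)|+\operatorname{osc}\psi).$$

*Proof.* For $w\ne0$ choose $\nu_w$ with $\langle\nu_w,\cdot\rangle\le|\cdot|_B$ and equality at $w$. By (A1), $\nu_w\perp d_i$ if $|\langle w,n_i\rangle|<\delta|w|_B$.

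The vector $w'=w-\langle w,n_i\rangle d_i$ is orthogonal to $n_i$. So either $w'=0$ or $|w'|_B=\langle\nu_{w'},w\rangle\le|w|_B$. In both cases $\langle\nu_w,w-w'\rangle\ge0$, that is, $\langle w,n_i\rangle\langle\nu_w,d_i\rangle\ge0$.

These two facts show that $\nu_w$ is nonpositive on each generator of $K_I(v)$ when $|w-v|<\delta|w|_B$. Therefore
$$k\in K_I(v),\quad |w-v|<\delta|w|_B\quad\Longrightarrow\quad |w|_B\le|w-k|_B.\tag{1}$$
Taking $k=v=w\in H_I\cap D_I$ proves the first claim.

For the second, normalise $\eta(a)=0$, so that $\sup|\psi|\le|\phi(a)|+\operatorname{osc}\psi$. Let $r>\sup|\psi|/\delta$. It suffices to show $|\eta|_B\le r$.

Otherwise, let $t=\inf\{u:|\eta(u)|_B>r\}>a$. We have $|\eta(t)-\phi(t)|<\delta r$. By right-continuity, there are $s<t\le u$ arbitrarily close to $t$ with $|\eta(u)|_B>r$ and $|\eta(u)-\phi(t)|<\delta r$. Then (1) gives $r<|\eta(u)|_B\le|\eta(s)|_B\le r$, a contradiction. ∎

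By counting dimensions, $I$ is transversal whenever $(d_i)_{i\in I}$ is independent. Also, after enlarging $\kappa$,
$$\|\Gamma f-\Gamma f'\|_t\le\kappa\|f-f'\|_t,\qquad \operatorname{osc}_{[s,t]}\Gamma f\le\kappa\operatorname{osc}_{[s,t]}f.\tag{2}$$
For the second bound, compare with a constant solution.

A *cycle* of an $I$-damped pair is a nondegenerate closed interval in which each $\langle\phi,n_i\rangle$, $i\in I$, has a zero.

**Lemma 2.** *Let $I$ be transversal and let $(\phi,\eta)$ be $I$-damped on $[a,b]$. If there are $m$ cycles with disjoint interiors, then*
$$|Q_I\phi(b)|\le C\big(|\phi(a)|/m+\operatorname{osc}\psi\big),$$
*where $C$ depends only on the geometry.*

*Proof.* The projection $Q_I$ fixes $D_I$ and preserves $\langle\cdot,n_i\rangle$ for $i\in I$. Applying it, we may assume that all paths lie in $D_I$. Enlarge the cycles to intervals $[t_k,t_{k+1}]$ with $a=t_0<\dots<t_m=b$.

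For $0\le k<m$, choose zeros $u_{ki}\in[t_k,t_{k+1}]$ of $\langle\phi,n_i\rangle$. Write $\phi(t_k)=\sum_ic_{ki}d_i$ with $\sum_i|c_{ki}|\le C\sup|\phi|$. Define
$$\hat\phi(t)=\sum_{k<m}\mathbf 1_{t\ge t_k}\,\phi(t),\qquad
\hat\eta(t)=\sum_{k<m}\mathbf 1_{t\ge t_k}\big(\eta(t)-\eta(t_k)\big)+\sum_{k,i}\mathbf 1_{t\ge u_{ki}}\,c_{ki}d_i .$$
This pair is damped: $\hat\phi(t)$ is a positive multiple of $\phi(t)$, and both $\pm d_i$ lie in $K_I(\phi(u_{ki}))$. Its input is
$$\sum_{k<m}\mathbf 1_{t\ge t_k}\big(\psi(t)-\psi(t_k)\big)+\sum_{k,i}\mathbf 1_{t_k\le t<u_{ki}}\,c_{ki}d_i .$$
At any time, at most one $k$ contributes to the last sum. Lemma 1 therefore gives
$$m|\phi(b)|\le C(\sup|\phi|+m\operatorname{osc}\psi).$$
Apply Lemma 1 once more to bound $\sup|\phi|$. ∎

## 3. Differentiating the Skorokhod map

**Proposition 3.** *Let $(h,g)$ solve the Skorokhod problem for $f$ and satisfy (J0)–(J2). Let $\psi$ be continuous with $\psi(0)\in G_{h(0)}$. Then*
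$$\nabla^\varepsilon\psi:=\varepsilon^{-1}\big(\Gamma(f+\varepsilon\psi)-\Gamma f\big)$$
*converges pointwise as $\varepsilon\downarrow0$ to a path $\nabla\psi$ with the regularity in Theorem A(2). Moreover, $\Lambda\psi:=(\nabla\psi)(\cdot\,+)$ is the unique solution of the derivative problem for $\psi$.*

*Proof.* **Uniqueness.** The difference $(\phi,\eta)$ of two solutions has zero input, and $\phi(0)\in H_{I_0}\cap D_{I_0}=\{0\}$. Near any $t$, the increments of $\eta$ lie in $D_{I_t}$, while $\phi(t)\in H_{I_t}$. So the pair is damped, and it vanishes by Lemma 1.

**Zeros.** Let $(h^\varepsilon,g^\varepsilon)$ solve the Skorokhod problem for $f+\varepsilon\psi$, and write $\phi^\varepsilon=\nabla^\varepsilon\psi=\psi+\eta^\varepsilon$. By (2), $\phi^\varepsilon$ is locally bounded uniformly in $\varepsilon$, so $(h^\varepsilon,g^\varepsilon)\to(h,g)$ locally uniformly. Consequently:

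$(*)$ On any compact interval, for small $\varepsilon$, the path $h^\varepsilon$ visits only faces that $h$ visits there.

We claim that every neighbourhood of an $i$-time $u$ contains a zero of $\langle\phi^\varepsilon,n_i\rangle$ for all small $\varepsilon$. Shrink the neighbourhood to a compact interval on which $h$ visits only $F_i$. By (J1), $g$ is nonconstant there, hence so is $g^\varepsilon$. By $(*)$, $h^\varepsilon$ therefore visits $F_i$. At that visit $\langle\phi^\varepsilon,n_i\rangle\le0$, whereas at $u$ it is $\ge0$. This proves the claim.

**Behaviour near a fixed time.** Call $t>0$ *settled* if $i$-times accumulate at $t$ from the left for every $i\in I_t$. By (J2), every $t>0$ with $|I_t|\ne1$ is settled.

If $t>0$ is unsettled, then $I_t=\{i\}$ and $h$ is in the interior just before $t$. So by (J1), $i$-times accumulate at $t$ from the right. They also do so at $t=0$ for each $i\in I_0$, by (J1) and (J2).

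Fix $t$ and put $P=P_{I_t}$, $Q=Q_{I_t}$. Take a compact neighbourhood $[a,b]$ of $t$ in $[0,\infty)$ on which $I_u\subseteq I_t$. By $(*)$, for small $\varepsilon$ the pair $(\phi^\varepsilon,\eta^\varepsilon)$ is $I_t$-damped on $[a,b]$. In particular,
$$P\eta^\varepsilon\text{ is constant on }[a,b].\tag{3}$$

Fix $m$. If $t$ is settled, the claim gives $a'<t$ such that $[a,a']$ contains $m$ disjoint cycles for all small $\varepsilon$. Otherwise the same holds for every $a'\in(t,b]$. By Lemma 2,
$$\limsup_{\varepsilon\downarrow0}|Q\phi^\varepsilon(u)|\le C\big(1/m+\operatorname{osc}_{[a,b]}\psi\big)\qquad\text{for }u\in[a',b].$$
Letting $m\to\infty$ and shrinking $[a,b]$ gives
$$\lim_{u\to t}\ \limsup_{\varepsilon\downarrow0}|Q\phi^\varepsilon(u)|=0.\tag{4}$$
If $t$ is settled, $u$ ranges here over a full neighbourhood of $t$, including $t$ itself. Otherwise $u\downarrow t$.

**Subsequential limits.** Any sequence $\varepsilon\downarrow0$ has a subsequence along which $\phi^\varepsilon$ converges at all rational times. By (3), $P_{I_t}\phi^\varepsilon(t)$ then converges for every $t$. By (4), $\phi^\varepsilon(t)$ converges for every settled $t$. Call the limit $\phi(t)$.

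Let $t>0$ be unsettled, with $I_t=\{i\}$ and $h$ in the interior on $[a,t)$, where $a>0$. On $[a,t)$ we have $\phi(u)=\phi(a)+\psi(u)-\psi(a)$. Skorokhod's one-dimensional formula gives
$$\eta^\varepsilon(t)-\eta^\varepsilon(a)=d_i\max_{a\le u\le t}\Big(\varepsilon^{-1}\xi_i(h(u))+\langle\phi^\varepsilon(a)+\psi(u)-\psi(a),n_i\rangle\Big)^-,$$
where $r^-=\max(-r,0)$. Since $\xi_i(h(u))$ vanishes only at $u=t$, the quotient $\phi^\varepsilon(t)$ converges to
$$\phi(t)=\phi(t-)+\langle\phi(t-),n_i\rangle^-d_i.\tag{5}$$

**Identification.** By (3) and (4), $\phi(t+)=P_{I_t}\phi(t)$ for every $t$, and $\phi$ is continuous at settled times. In (5), either $\phi(t)=\phi(t-)$, or $\phi(t)\in H_{I_t}$ and hence $\phi(t)=\phi(t+)$. This is the asserted regularity.

By $(*)$, the increment of $\phi-\psi$ over $[s,t]$ lies in $\sum_{u\in[s,t]}D_{I_u}$. Take right limits, using $I_u\subseteq I_t$ for $u$ near $t$. This shows that $\phi(\cdot\,+)$ solves the derivative problem.

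By uniqueness, $\phi(\cdot\,+)$ does not depend on the subsequence. It determines $\phi$ through continuity at settled times, formula (5), and $\phi(0)=\psi(0)$. Hence the full limit exists. ∎

## 4. Proof of Theorem A, parts 1–3 and 4(a)

Apply Proposition 3 with $f=X$. By (2), the maps $\nabla^\varepsilon,\nabla,\Lambda$ are $\kappa$-Lipschitz for every $\|\cdot\|_t$, and they vanish at $0$. They preserve adaptedness, because $\Gamma$ does and the filtration is right-continuous.

**The derivative process.** The coefficients of $A$ are bounded. So Picard iteration and Gronwall's lemma, after stopping to make $\Theta^{\beta,y}$ bounded, give a unique continuous adapted solution of
$$\Psi=\Theta^{\beta,y}+\int dA\,\Lambda\Psi.\tag{6}$$
For $y\in H_{I(x)}$, Proposition 3 shows that the defining condition for $\mathcal J[\beta,y]$ is equivalent to $\mathcal J[\beta,y]=\Lambda\Psi$. That condition is linear. Solving on a basis and extending linearly therefore gives the unique derivative process.

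Adding a constant in $D_{I(x)}$ to the input does not change the solution of the derivative problem. So for $y\in G_x$ we have $\Lambda\Psi=\mathcal J[\beta,P_{I(x)}y]$. Thus $\Phi:=\nabla\Psi$ satisfies parts 2 and 3. It differs from $\Lambda\Psi$ at only countably many times, so it may replace $\Lambda\Psi$ in (6).

**The difference quotients.** Let $Z^\varepsilon,X^\varepsilon,L^\varepsilon,R^\varepsilon$ correspond to $(\alpha+\varepsilon\beta,x+\varepsilon y)$. Put
$$\Psi^\varepsilon=\varepsilon^{-1}\big(X^\varepsilon-X+(R^\varepsilon-R)L^\varepsilon\big),\qquad U^\varepsilon=\Psi^\varepsilon-\Psi,\qquad e^\varepsilon=\nabla^\varepsilon\Psi-\nabla\Psi .$$
Under (Ind), $Z^\varepsilon=X+\varepsilon\Psi^\varepsilon+RL^\varepsilon$. Hence $Z^\varepsilon=\Gamma(X+\varepsilon\Psi^\varepsilon)$ and $L^\varepsilon=\ell(X+\varepsilon\Psi^\varepsilon)$. The first of these identities is immediate when $R$ is constant. Therefore $\Phi^\varepsilon=\nabla^\varepsilon\Psi^\varepsilon$, and
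$$|\Phi^\varepsilon_t-\Phi_t|\le\kappa\|U^\varepsilon\|_t+|e^\varepsilon_t|.\tag{7}$$
Almost surely, $e^\varepsilon_t\to0$ for all $t$, and $|e_t^\varepsilon|\le2\kappa\|\Psi\|_t$. It remains to show that $U^\varepsilon\to0$.

**Localisation.** Choose $r>0$ such that faces meeting a common ball of radius $2r$ have a common point. This is possible because, if $\bigcap_{i\in I}F_i=\emptyset$, the linear programme $\min_G\sum_{i\in I}\xi_i$ attains a positive value.

Cut time into *pieces* at the successive stopping times at which $Z$ has moved a distance $r$. For an integer $T>|y|$, let $S$ be the minimum of $T$, the $T$th cut, and the first time that $|\Psi|+|L|\ge T$. Then $S\uparrow\infty$ as $T\to\infty$. Constants may now depend on $T$.

Assume (Ind) for the moment. Suppose $\Gamma f$ and $\Gamma f'$ stay within $r$ of $Z$ on $[0,t]$, where $t\le S$. On each piece they use a common independent set of directions. So (2) gives, for $s\le t$,
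$$\|\ell(f)-\ell(f')\|_t\le C\|f-f'\|_t,\qquad |\ell(f)(t)-\ell(f)(s)|\le C\operatorname{osc}_{[s,t]}f.\tag{8}$$

**Convergence.** Let
$$S_\varepsilon=S\wedge\inf\{t:|U_t^\varepsilon|\ge1\},\qquad \Delta(\varepsilon)=\|U^\varepsilon\|_{S_\varepsilon}=1\wedge\|U^\varepsilon\|_S .$$
On $[0,S_\varepsilon]$ we have $|\Psi^\varepsilon|\le T+1$. Hence $|\Phi^\varepsilon|\le C$ and, for small $\varepsilon$, $|L^\varepsilon-L|\le C\varepsilon$. Taylor's formula gives
$$U^\varepsilon=\int dA\,(\Phi^\varepsilon-\Phi)+\int u\,ds+\int v\,dW+w,\tag{9}$$
where $u,v$ are the remainders for $b,\sigma$, and
$$w=\varepsilon^{-1}(R^\varepsilon-R)L^\varepsilon-R'(\alpha)[\beta]L.$$
By (A3), $|u|+|v|+|w|\le C\varepsilon^\gamma$ on $[0,S_\varepsilon]$. Now (7), Doob's inequality and Gronwall's lemma give
$$\mathbb E\,\Delta(\varepsilon)^2\le C\Big(\varepsilon^{2\gamma}+\mathbb E\int_0^S|e^\varepsilon_s|^2ds\Big).$$
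The right side tends to $0$ by dominated convergence. So any sequence has a subsequence along which $\Delta(\varepsilon)\to0$ a.s. for every $T$. By (7), this proves part 1.

In case (a), $dA=\partial_zb\,dt$ and $v$ is a constant matrix. Gronwall's lemma then applies pathwise:
$$\Delta(\varepsilon)\le C\Big(\varepsilon^\gamma(1+\|W\|_T)+\int_0^S|e_s^\varepsilon|\,ds\Big)\to0 .$$
This proves 4(a). ∎

## 5. Almost sure convergence in case (b)

Assume (b). The path then spends so little time near the boundary that the stochastic integral in (9) can be estimated pathwise. We first need a variation bound, related to the $W^{1,1}$ estimate of Krejčí and Vladimirov [4].

**Lemma 4.** *If $(d_i)_{i\in I}$ is independent, every continuous $I$-damped pair on $[a,b]$ satisfies $\operatorname{Var}\eta\le C(|\phi(a)|+\operatorname{Var}\psi)$.*

*Proof.* Use induction on $|I|$, the case $I=\emptyset$ being trivial. Applying $Q_I$, assume that all paths lie in $D_I$, and write $\eta=\sum\lambda_id_i$.

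Suppose first that some $\langle\phi,n_i\rangle$ has no zero. Then $\lambda_i$ is monotone, so Lemma 1 bounds its variation. The pair $(\phi,\eta-\lambda_id_i)$ is $(I\setminus\{i\})$-damped, and the induction hypothesis applies.

In general, fix a partition of $[a,b]$. Group its cells from left to right into blocks, closing a block as soon as it is a cycle. Let $z_k$ be the value of $|\phi|$ at the start of block $k$, and $v_k$ the variation of $\psi$ on that block.

The absolute increments of $\eta$ over the cells of block $k$ sum to at most $C(z_k+v_k)$. To see this, use Lemma 1 on the last cell and the first case on the union of the others. For a large fixed $m$, Lemma 2 gives
$$z_{k+m}\le z_k/2+C(v_k+\dots+v_{k+m-1}).$$
Lemma 1 bounds $z_1,\dots,z_m$. Summing gives $\sum z_k\le C(|\phi(a)|+\operatorname{Var}\psi)$. ∎

By (7), it suffices to show that $\Delta(\varepsilon)\to0$ a.s. for each $T$.

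**Step 1: reduction to $\varepsilon=1/k$.** We have
$$\varepsilon\Psi^\varepsilon-\varepsilon'\Psi^{\varepsilon'}=X^\varepsilon-X^{\varepsilon'}+(R^\varepsilon-R^{\varepsilon'})L^{\varepsilon'}+(R^\varepsilon-R)(L^\varepsilon-L^{\varepsilon'}).$$
Work up to $S'=S_\varepsilon\wedge S_{\varepsilon'}$, with $\varepsilon,\varepsilon'$ small. By (8), the last term can be absorbed into the supremum norm of the left side. By (2), that norm also controls $Z^\varepsilon-Z^{\varepsilon'}$. Doob's inequality and Gronwall's lemma give
$$\mathbb E\|\varepsilon\Psi^\varepsilon-\varepsilon'\Psi^{\varepsilon'}\|_{S'}^2\le C|\varepsilon-\varepsilon'|^2.$$

Next, $|\Delta(\varepsilon)-\Delta(\varepsilon')|\le\|\Psi^\varepsilon-\Psi^{\varepsilon'}\|_{S'}$. This is clear if $S'=S$. Otherwise one of $|U^\varepsilon_{S'}|,|U^{\varepsilon'}_{S'}|$ equals $1$, and it follows from $\Delta\le1$. Since $\Psi^{\varepsilon'}$ is bounded up to $S'$,
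$$\mathbb E|\Delta(\varepsilon)-\Delta(\varepsilon')|^2\le C|\varepsilon-\varepsilon'|^2/\varepsilon^2.$$
By Kolmogorov's continuity estimate, the oscillation of $\Delta$ over the rationals in $[1/(k+1),1/k]$ has second moment $O(k^{-2})$. This is summable, so we may take $\varepsilon=1/k$.

From now on constants may depend on $\omega$, unless they bound an expectation. Fix $\theta\in(4/9,1/2)$ and put $c=\theta-4/9$. The paths $X,Z,L,\Psi$ are $\theta$-Hölder on $[0,S]$, by (2) and (8). Write $[f]_t$ for $|f(0)|$ plus the $\tfrac13$-Hölder seminorm of $f$ on $[0,t]$.

**Step 2: a bound on increments.** The local time of the continuous semimartingale $\xi_i(Z)$ is càdlàg in the level, hence locally bounded [11, Ch. VI, §1]. By (b), $|\sigma^Tn_i|$ is bounded below on the part of $Z([0,T])$ near $F_i$. The occupation formula therefore gives
$$\operatorname{Leb}\{t\le T:\operatorname{dist}(Z_t,\partial G)\le a\}\le Ca\qquad(a>0).\tag{10}$$

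For an interval $[s,s+h]\subseteq[0,t]$ with $t\le S$, let $V_j(\zeta)$ be the sum of the absolute increments of $\zeta$ over its $2^j$ cells of length $\tau_j=2^{-j}h$. Put $\eta^\varepsilon[\psi]=\nabla^\varepsilon\psi-\psi$.

Let $\psi,\psi'$ start in $G_x$ and be bounded by $T+1$ on $[0,t]$. We claim that $\zeta=\eta^\varepsilon[\psi]-\eta^\varepsilon[\psi']$ satisfies, for small $\varepsilon$,
$$V_j(\zeta)\le C\big(1+h^{1/3}\tau_j^{-4/9}\big)\Big([\psi-\psi']_t+\varepsilon^{1/3}\big(1+[\psi]_t+[\psi']_t\big)\Big).\tag{11}$$

If $\tau_j<\varepsilon^3$, then (8) and the monotonicity of $\ell$ give $V_j(\zeta)\le C\varepsilon^{-1}h^{1/3}(1+[\psi]_t+[\psi']_t)$. This suffices, since $\varepsilon^{-1}\le\varepsilon^{1/3}\tau_j^{-4/9}$.

Now let $\tau_j\ge\varepsilon^3$. On a cell where $\zeta$ is nonconstant, $Z$ comes within $C\varepsilon$ of $\partial G$, and so stays within $C\tau_j^{1/3}$ of it. By (10), there are $m\le C\tau_j^{-2/3}$ such cells. We may assume $m\ge1$.

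Replace $p=\psi-\psi'$ on $[s,s+h]$ by its piecewise linear interpolant on $m$ equal intervals, obtaining $\tilde p$. Put $\tilde\zeta=\eta^\varepsilon[\psi'+\tilde p]-\eta^\varepsilon[\psi']$. By (2), and by Lemma 4 on each of the at most $T$ pieces,
$$\|\zeta-\tilde\zeta\|_t\le C[p]_t(h/m)^{1/3},\qquad \operatorname{Var}_{[s,s+h]}\tilde\zeta\le C[p]_t\big(1+h^{1/3}m^{2/3}\big).$$
Since $V_j(\zeta)\le\operatorname{Var}_{[s,s+h]}\tilde\zeta+2m\|\zeta-\tilde\zeta\|_t$, (11) follows.

**Step 3: a pathwise Gronwall argument.** Let $\mathcal E$ be the invertible matrix process with $d\mathcal E=dA\,\mathcal E$ and $\mathcal E_0=\mathrm{Id}$. Put $d\tilde A=\mathcal E^{-1}(dA-dA\,dA)$, where $dA\,dA$ is the matrix quadratic variation. Both $\mathcal E$ and $\tilde A$ are $\theta$-Hölder.

For locally bounded adapted $\zeta$ with one-sided limits, the Riemann sums of $\int d\tilde A\,\zeta$ converge in probability. Comparing consecutive dyadic sums, as in Young's inequality [12], gives a.s., for all rational $s,h$,
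$$\Big|\int_s^{s+h}d\tilde A\,\zeta\Big|\le C\Big(h^\theta|\zeta_s|+\sum_{j\ge1}\tau_j^\theta V_j(\zeta)\Big).\tag{12}$$

Take $\zeta=\eta^\varepsilon[\Psi^\varepsilon]-\eta^\varepsilon[\Psi]$, so that $\Phi^\varepsilon-\Phi=U^\varepsilon+\zeta+e^\varepsilon$. Set $u,v,w$ to zero after $S_\varepsilon$, and let $\rho$ solve
$$\rho=\int dA\,(\rho+w)+\int u\,ds+\int v\,dW.$$
Variation of constants in (9) gives, on $[0,S_\varepsilon]$,
$$U^\varepsilon=\rho+w+\mathcal E\,(\Sigma'+\Sigma),\qquad \Sigma'=\int d\tilde A\,e^\varepsilon,\quad \Sigma=\int d\tilde A\,\zeta.$$
Let $t\le S_\varepsilon$. Note that $[U^\varepsilon]_t<\infty$, because (8), after absorbing $(R^\varepsilon-R)L^\varepsilon$, bounds the increments of $L^\varepsilon$ by $C\operatorname{osc}X^\varepsilon$. We estimate the four terms, with $o(1)$ uniform in $t$.

- The Burkholder–Davis–Gundy inequality, Gronwall's lemma and Kolmogorov's estimate give $\mathbb E\big([\rho]_T^q\big)\le C_q\varepsilon^{\gamma q}$ for all $q>6$. So $[\rho]_T\to0$ a.s. along $\varepsilon=1/k$.
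- By (8), an increment of $w$ over a time $h$ is at most $C\min\{\varepsilon^\gamma,\ h^\theta+\varepsilon(1+[U^\varepsilon]_t)h^{1/3}\}$. So $[w]_t\le o(1)(1+[U^\varepsilon]_t)$.
- Inequality (11) with $(\psi,\psi')=(\Psi,0)$, together with its limit as $\varepsilon\downarrow0$, gives $V_j(e^\varepsilon)\le C(1+h^{1/3}\tau_j^{-4/9})$. Also $V_j(e^\varepsilon)\to0$ for each $j$. By (12), $\Sigma'$ is bounded in the $(\tfrac13+c)$-Hölder norm and tends to $0$ at rational times. So $[\Sigma']_S\to0$.
- By (11) and (12), an increment of $\Sigma$ over a time $h$ within $[0,t]$ is at most $Ch^{1/3+c}([U^\varepsilon]_t+o(1))$.

The first three bounds give $[U^\varepsilon]_t\le C[\Sigma]_t+o(1)$. The fourth then gives, for $t+h\le S_\varepsilon$,
$$[\Sigma]_{t+h}\le[\Sigma]_t+Ch^c[\Sigma]_{t+h}+o(1).$$
Choose $h$ with $Ch^c\le1/2$ and iterate at most $\lceil T/h\rceil$ times from $[\Sigma]_0=0$. We obtain $[U^\varepsilon]_{S_\varepsilon}\to0$, and hence $\Delta(\varepsilon)\to0$. This completes the proof of Theorem A. ∎

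## 6. Proof of Theorem B

Notation in this section is local. Let $W,B$ be independent real Brownian motions. In the half-space $\{\xi\ge0\}\subset\mathbb R^5$ with normal reflection, consider the process $(\xi,t,B,U,V)$ started at $0$, where
$$d\xi=-\lambda(t,U)\,dt+\alpha\,dW+dL,\qquad dU=a(t,B)\,dt,\qquad dV=\xi\,dB.$$
We shall choose $a$ and $\lambda\ge0$ with bounded derivatives of all orders, and with $\lambda(t,\cdot)>0$ for a dense open set of $t\ge0$.

Then (A1)–(A4) hold, with the maximum norm in (A1). At $\alpha=0$ we have $\xi\equiv0$, and $L$ is strictly increasing. There are no corners, so all hypotheses of [6, Theorem 3.13] hold.

Write $\lambda_t=\lambda(t,U_t)$. For $\beta=1$ and $y=0$, the difference quotient of $V_1$ is
$$M^\varepsilon=\int_0^1\phi_t^\varepsilon\,dB_t,\qquad \phi_t^\varepsilon=\max_{s\le t}\Big(W_t-W_s-\varepsilon^{-1}\int_s^t\lambda_r\,dr\Big).\tag{13}$$
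Since $0\le\phi^\varepsilon\le2\|W\|_1$ and $\phi^\varepsilon\to0$ pointwise, $M^\varepsilon\to0$ in $L^2$. It suffices to arrange that $\liminf M^\varepsilon<0$ with probability at least $1/2$.

We first do this with a rate $\lambda_t$ that is merely adapted to $B$. The ordering device comes from divergent rearrangements of Haar series, due to Ul'yanov and Olevskii; see [9].

**Step 1: an adapted rate.** Start with $C_0=[0,1]$. Obtain $C_k$ by removing a central open *gap* of length $4^{-k}$ from each of the $n=2^{k-1}$ components of $C_{k-1}$. The components of $C_k$ have length $\tau_k\in[2^{-k-1},2^{-k}]$.

Number the gaps of generation $k$ from left to right by $j=1,\dots,n$. Let $J_j$ be the component of $C_k$ just after gap $j$, and let $s_j$ be the sign of the increment of $B$ over $J_j$. Define the *keys*
$$v_j=2^n+\sum_{i<j}2^{n-i}s_i\in(0,2^{n+1}),\qquad 1\le j\le n+1.$$
For $j\le n$, the key $v_j$ is even and is known before gap $j$. The key $v_{n+1}$ is odd, and
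$$v_j<v_{n+1}\iff s_j=1.\tag{14}$$

Choose smooth $[0,1]$-valued functions $\nu_k$, positive exactly on the gaps of generation $k$, and $\mu_j$, positive exactly on the open right half of gap $j$. On the gaps of generation $k$ set
$$\lambda_t=q_k^{2^{n+1}}\nu_k(t)+\sum_{j=1}^nq_k^{v_j}\mu_j(t),\tag{15}$$
and set $\lambda_t=0$ on $\bigcap C_k$. The rationals $q_k\downarrow0$ will be chosen inductively, with $q_{k+1}\le q_k^{2^{n+1}}$.

Fix $q_1,\dots,q_{k-1}$ and an odd integer $\theta\in(0,2^{n+1})$. Put $\varepsilon=q_k^\theta$ and let $q_k\to0$. Let $O_\theta$ be the union of all gaps of earlier generations and the right halves of those gaps $j$ with $v_j<\theta$. Then $\lambda_t/\varepsilon\to\infty$ on $O_\theta$, and $\lambda_t/\varepsilon\to0$ uniformly elsewhere.

By (13), $\phi^\varepsilon$ converges pointwise to
$$\chi^\theta_t=\max\{W_t-W_s:\ 0\le s\le t,\ (s,t)\cap O_\theta=\emptyset\}.$$
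This is reflected Brownian motion, reset to zero on $O_\theta$. By dominated convergence, $M^\varepsilon\to\int_0^1\chi^\theta dB$ in $L^2$. The convergence is uniform in the later choices, which change $\phi^\varepsilon$ by at most $2q_k$. Choose $q_k$ so small that
$$\mathbb P\Big(\max_\theta\Big|M^{q_k^\theta}-\int_0^1\chi^\theta dB\Big|>0.01\Big)\le1/k.\tag{16}$$

Let $\chi$ be the process with resets only on the gaps of earlier generations. Let $\delta_j\ge0$ be its decrease when the right half of gap $j$ is also used, and put $\zeta_j=\int_0^1\delta_j\,dB$. For each $\theta$,
$$\int_0^1\chi^\theta dB=\int_0^1\chi\,dB-\sum_j\mathbf 1_{v_j<\theta}\,\zeta_j.$$
There are finitely many $\theta$, so we may substitute $\theta=v_{n+1}$. By (14),
$$\min_\theta\int_0^1\chi^\theta dB\le\int_0^1\chi\,dB-\sum_j\mathbf 1_{s_j=1}\,\zeta_j.\tag{17}$$

The first term on the right has second moment at most $\tau_{k-1}$. The summands depend on increments over disjoint intervals, so they are independent. Their total variance is at most $n\tau_{k-1}^2\le\tau_{k-1}$.

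It remains to compute their mean. If $t\in J_j$ is at distance $u\le\tau_k$ from the left endpoint of $J_j$, then
$$\mathbb E\,\delta_j(t)=\sqrt{2/\pi}\,\Big(\sqrt{u+\tau_k+4^{-k}}-\sqrt u\Big)\ge\sqrt{2/\pi}\,(\sqrt2-1)\sqrt{\tau_k}.$$
Given $W$, the variable $\zeta_j$ and the increment of $B$ over $J_j$ are centred and jointly Gaussian. Hence
$$\mathbb E\big(\mathbf 1_{s_j=1}\zeta_j\big)=\frac1{\sqrt{2\pi\tau_k}}\int_{J_j}\mathbb E\,\delta_j(t)\,dt\ge\frac{\sqrt2-1}{\pi}\,\tau_k .$$
Since $n\tau_k\ge1/4$, the sum in (17) has mean greater than $0.032$. Chebyshev's inequality and (16) now give $\mathbb P(\min_\theta M^{q_k^\theta}\le-0.02)\to1$. Therefore
$$\liminf_{\varepsilon\downarrow0}M^\varepsilon\le-0.02\quad\text{a.s.}\tag{18}$$

**Step 2: storing the past in $U$.** Enumerate all gaps as $O_1,O_2,\dots$, with left endpoints $t_m$. Let $F$ be the standard normal distribution function, and define digits $\omega_m=\lfloor mF(B_{t_m})\rfloor$.

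Smooth the function $\lfloor mF(\cdot)\rfloor$ near its finitely many jumps, obtaining $g_m$. Take a smooth probability density $\rho_m$ supported in the left half of $O_m$, close to $t_m$. These can be chosen so that
$$\int\rho_m(s)g_m(B_s)\,ds=\omega_m\tag{19}$$
with probability at least $1-2^{-m-2}$.

Set $a(t,z)=\sum_mw_m\rho_m(t)g_m(z)$. Choose the weights $w_m>0$ decreasing so fast that $a$ has bounded derivatives of all orders and $w_m>\sum_{l>m}l\,w_l$. If (19) holds for all $m$, then throughout the right half of $O_m$,
$$U_t=u_m:=\sum_{l:\,t_l\le t_m}w_l\,\omega_l .$$

The number $u_m$ determines all the digits in this sum. Every point of $\bigcap C_k\cap[0,t_m]$ is a limit of endpoints $t_l\le t_m$ with $l\to\infty$. So $u_m$ determines $B$ at all these points. Consequently the key of $O_m$ is a Borel function of $u_m$ taking finitely many values.

By inner regularity, there is a smooth $f_m\ge1$, constant outside a compact set, such that $f_m(u_m)$ equals this key with probability at least $1-2^{-m-2}$. None of these choices depends on the $q_k$.

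Define $\lambda(t,u)$ by (15), replacing the key of $O_m$ by $f_m(u)$. Add a smooth function of $t$, with bounded derivatives, that vanishes for $t\le1$ and is positive for $t>1$. Since $q|\log q|^p\to0$ as $q\to0$ for every $p$, we may also take each $q_k$ so small that $\lambda$ has bounded derivatives of all orders.

With probability at least $1-2\sum_m2^{-m-2}=1/2$, the process $\lambda(t,U_t)$ equals the rate of Step 1 throughout $[0,1]$. On that event the corresponding stochastic integrals agree a.s. for all rational $\varepsilon$, so (18) holds there. Since $M^\varepsilon\to0$ a.s. along a subsequence, the limit does not exist on that event. ∎

## References

[1] S. Andres, Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 104–116.

[2] J.-D. Deuschel and L. Zambotti, Bismut–Elworthy's formula and random walk representation for SDEs with reflection, *Stochastic Process. Appl.* 115 (2005), 907–925.

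[3] P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, *Stochastics* 35 (1991), 31–62.

[4] P. Krejčí and A. Vladimirov, Lipschitz continuity of polyhedral Skorokhod maps, *Z. Anal. Anwendungen* 20 (2001), 817–844.

[5] D. Lipshutz and K. Ramanan, On directional derivatives of Skorokhod maps in convex polyhedral domains, *Ann. Appl. Probab.* 28 (2018), 688–750.

[6] D. Lipshutz and K. Ramanan, Pathwise differentiability of reflected diffusions in convex polyhedral domains, arXiv:1705.02278; *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019), 1439–1476. All statement numbers and comments above refer to the arXiv version of May 2017.

[7] Y. Lu and Y. Zhu, An AI-assisted solution to the signed BAR conjecture: uniqueness in the Harrison–Reiman class and a completely-$\mathcal S$ class obstruction, arXiv:2607.03639 (2026).

[8] A. Mandelbaum and K. Ramanan, Directional derivatives of oblique reflection maps, *Math. Oper. Res.* 35 (2010), 527–558.

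[9] A. M. Olevskii, *Fourier Series with Respect to General Orthogonal Systems*, Springer, 1975.

[10] K. Ramanan, Reflected diffusions defined via the extended Skorokhod map, *Electron. J. Probab.* 11 (2006), 934–992.

[11] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[12] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936), 251–282.
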